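\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Rec}{\mathcal R}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title[Excited random walks with long jumps]{Excited random walks with long jumps in ergodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60K37}

\begin{abstract}
Consider an excited random walk on $\Z$ whose unexcited steps have a mean zero law $\mu$, and let $\d$ be the expected total drift of the cookies at a site. For $\mu$ of bounded support and i.i.d.\ bounded stacks of cookies with non-negative drifts, Davis and Peterson showed that the threshold for transience is $\d=1$, and they conjectured the same for ergodic environments. We prove this for every $\mu$ of finite variance and for summable infinite stacks. No ellipticity is needed: at $\d=1$ the walk is recurrent unless it is deterministic with positive probability. For elliptic cookies with drifts of both signs we prove recurrence when $|\d|<1$ and transience when $|\d|>1$. The second moment condition is optimal. Under any weaker moment condition there are recurrent walks with one cookie per site and arbitrarily large $\d$.
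\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In an excited random walk, the law of each step depends on the current site and on the number of earlier visits to it. The model goes back to Benjamini and Wilson \cite{BW}; see \cite{KZsurvey} for a survey. For nearest neighbor walks on $\Z$, recurrence is governed by the expected total drift $\d$ available at a site. Zerner \cite{Z05} found the threshold $\d=1$ for ergodic environments with non-negative drifts, and later treated strips \cite{Z06}. Kosygina and Zerner \cite{KZ08} allowed drifts of both signs in i.i.d.\ environments. Travers \cite{Tr} studied Markovian environments and pointed out that the ergodic case with drifts of both signs was open.

Davis and Peterson \cite[Theorem 1.6]{DP} extended the criterion to walks with long jumps. They assumed an i.i.d., weakly elliptic environment with boundedly many cookies per site, all of non-negative drift, and a bounded law for the unexcited steps. They conjectured that ergodicity can replace independence, possibly with more ellipticity \cite[Remark 1.7]{DP}, and left open whether the unexcited steps need to be bounded \cite[Remark 1.2]{DP}. The subsequent papers \cite{CHN,Ng} on this model concern its speed. Here we answer both questions and also treat drifts of both signs.

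\subsection{The model and the results}
A \emph{cookie environment} is a family $\w=\{\w_{x,j}\}_{x\in\Z,\,j\ge1}$ of probability measures on $\Z$, called cookies. Under the quenched law $P_\w^x$ the walk $\{X_t\}_{t\ge0}$ starts at $x$, and its $j$-th step from a site $y$ has conditional law $\w_{y,j}$ given the past. The environment has law $\eta$. We write $P_\w=P_\w^0$, and $\P_\eta=E_\eta[P_\w(\cdot)]$ for the averaged law.

\begin{asm}\label{A1}
The sequence of stacks $\w_x=\{\w_{x,j}\}_{j\geq 1}$, $x\in\Z$, is stationary and ergodic under $\eta$.
\end{asm}

The cookies will be perturbations of a fixed probability measure $\mu$ on $\Z$.

\begin{asm}\label{A2}
The measure $\mu$ has mean zero and finite variance $\sigma^2$, and its support generates $\Z$.
\end{asm}

\begin{asm}\label{A3}
We have $E_\eta[B_0]<\infty$, where
\[
b_x(z)=\sum_{j\ge1}|\w_{x,j}(z)-\mu(z)|,\qquad B_x=\sum_{z\in\Z}|z|\,b_x(z).
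\]
\end{asm}

If $\w_{x,j}=\mu$ for all $j$ beyond a fixed height, Assumption \ref{A3} is the first moment condition of \cite{DP}. Let $d_{x,j}$ be the mean of $\w_{x,j}$. Since $\sum_j|d_{x,j}|\le B_x$, we may define
\[
\d_x=\sum_{j\ge1}d_{x,j},\qquad \d=E_\eta[\d_0].
\]
Let $\Rec$ be the event that every site is visited infinitely often, and let $\T_\pm=\{X_t\to\pm\infty\}$. Our first result is a complete classification for non-negative drifts.

\begin{thm}\label{thm:pos}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that almost surely $d_{0,j}\ge0$ for all $j$.
\begin{enumerate}
\item If $\d<1$ then $\P_\eta(\Rec)=1$.
\item If $\d>1$ then $\P_\eta(\T_+)=1$.
\item If $\d=1$ then $\P_\eta(\Rec)=1$, unless $\eta(P_\w\text{ is a point mass})>0$, in which case $\P_\eta(\T_+)=1$.
\end{enumerate}
\end{thm}

With drifts of both signs some ellipticity is necessary. If the first cookie at every site forces a step to the right, then the other cookies are irrelevant.

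\begin{asm}\label{A4}
Almost surely, $\supp\mu\subset\supp\w_{0,j}$ for all $j\ge1$.
\end{asm}

\begin{thm}\label{thm:sign}
Let Assumptions \ref{A1}--\ref{A4} hold. Then $\P_\eta(\Rec)=1$ if $|\d|<1$, $\P_\eta(\T_+)=1$ if $\d>1$, and $\P_\eta(\T_-)=1$ if $\d<-1$.
\end{thm}

In neither theorem can finite variance be replaced by a weaker moment condition, even at the cost of a larger threshold.

\begin{thm}\label{thm:ex}
Let $F:\Z_+\to[0,\infty)$ satisfy $F(n)/n^2\to0$, and let $1\le\d'<\d''$. There are a symmetric probability measure $\mu$ with
\[
\mu(1)>0,\qquad \sum_z\big(|z|+F(|z|)\big)\mu(z)<\infty,
\]
and a law $\eta$ satisfying Assumptions \ref{A1}, \ref{A3} and \ref{A4}, with $d_{x,1}\ge0$ and $\w_{x,j}=\mu$ for $j\ge2$, such that $\d\in(\d',\d'')$ and $\P_\eta(\Rec)=1$.
\end{thm}

\begin{rem}
Theorem \ref{thm:pos} contains \cite[Theorem 1.6]{DP}. The ellipticity condition there implies that the first cookie always allows a positive step, and that with positive probability it also allows a non-positive step. A deterministic path would therefore be strictly increasing, and in an i.i.d.\ environment it would almost surely meet a cookie that is not a point mass.

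In an ergodic environment that condition does not exclude the exceptional case. Let $\mu$ be uniform on $\{-1,1\}$, and put one cookie forcing the step $+2$ at each site of a uniformly chosen parity class. Then $\d=1$ and the walk is transient.
\end{rem}

\begin{rem}
Theorem \ref{thm:sign} makes no claim when $|\d|=1$. With infinite stacks and drifts of both signs, both recurrence and transience occur there, already for nearest neighbor walks \cite{Le}. Theorem \ref{thm:ex} concerns moment conditions only. It does not say that the criterion fails for every $\mu$ of infinite variance.
\end{rem}

Like \cite{DP}, we use Zerner's martingale and his observation \cite{Z05} that a transient walk consumes one unit of drift per site. In place of independence we use the stack representation and abelian property of Diaconis and Fulton \cite{DF}. For nearest neighbor excited walks, Amir and Orenshtein \cite{AO} used this representation to study several walkers and a stationary leftover environment. With long jumps the branching processes behind the nearest neighbor theory are not available. We show instead that transient walks coalesce into finitely many paths coming from $-\infty$, and that the backward excursions from such a path have finite expected depth. The latter fact settles both the critical case of Theorem \ref{thm:pos} and the case of signed drifts.

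Section \ref{sec:prelim} contains a local time estimate, and Section \ref{sec:01} introduces the stacks and proves a zero-one law. In Section \ref{sec:rec} we show that recurrence implies $|\d|\le1$. Section \ref{sec:infty} constructs the walk from $-\infty$. Theorems \ref{thm:pos} and \ref{thm:sign} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

\section{Notation and preliminary estimates}\label{sec:prelim}

Assumptions \ref{A1}--\ref{A3} are in force in Sections \ref{sec:prelim}--\ref{sec:proofs}. They are preserved by the reflection $x\mapsto-x$, so every statement has a mirror image. Let $\mathcal F_t=\sigma(X_0,\dots,X_t)$ and
\[
\tau_x=\inf\{t\ge0:X_t\ge x\},\qquad L_t(x)=\#\{s<t:X_s=x\}.
\]
The drift consumed at $x$ by time $t$ is $D_t^x=\sum_{j\le L_t(x)}d_{x,j}$, and $D_t=\sum_xD_t^x$. Then $M_t=X_t-D_t$ is a martingale under the quenched law. It is integrable because $\sum_{|x|\le n}B_x=O(n)$ almost surely. We write $\theta$ for the spatial shift, and $\tilde\w\le\w$ if $\tilde\w$ is obtained by removing a finite initial segment from each stack of $\w$.

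For bounded $f:\Z\to\mathbb R$ put $\Delta f(x)=\sum_z\mu(z)f(x+z)-f(x)$ and
\[
C_t(f)=\sum_x\sum_{j\le L_t(x)}\sum_z\big(\w_{x,j}(z)-\mu(z)\big)\big(f(x+z)-f(x)\big).
\]
Then
\begin{equation}\label{mg}
f(X_t)-\sum_xL_t(x)\Delta f(x)-C_t(f)
\end{equation}
is a quenched martingale. Let $\beta_y$ be the sum of $b_x(z)$ over all $(x,z)$ such that $x$ and $x+z$ lie on opposite sides of $y+\frac12$. Then $E_\eta[\beta_y]=E_\eta[B_0]$ and
\begin{equation}\label{Cbound}
|C_t(f)|\le\sum_y\beta_y\,|f(y+1)-f(y)|.
\end{equation}
The same bound, with the same $\beta_y$, holds for a walk in any $\tilde\w\le\w$.

\begin{lem}\label{lem:h}
There is $\kappa\in\ell^1(\Z)$ with $\sum_y\kappa(y)=1$ such that $h(x)=\sum_{y<x}\kappa(y)$ satisfies $\Delta h=\frac{\sigma^2}2(\one_0-\one_1)$.
\end{lem}

\begin{proof}
Let $k(x)=\sum_z\mu(z)(x+z)^+-x^+$. As $\mu$ has mean zero, $k\ge0$ and $\sum_xk(x)=\sigma^2/2$. Moreover
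\[
k(x+1)-2k(x)+k(x-1)=\mu(-x)-\one_0(x).
\]
The characteristic function of $\mu$ equals $1$ only on $2\pi\Z$, so the Fourier series of $k$ has no zero. By Wiener's lemma, $k$ is then invertible in the convolution algebra $\ell^1(\Z)$. Choose $\kappa$ with $\kappa*k=\frac{\sigma^2}2\one_0$. The claim follows from $h=\kappa*\one_{[1,\infty)}$ and $\Delta\one_{[1,\infty)}(x)=k(x)-k(x-1)$.
\end{proof}

Define
\[
\gamma_i=\frac2{\sigma^2}\sum_y(1+\beta_y)|\kappa(y-i)|,\qquad \Gamma(x,y)=\sum_{x\wedge y\le i<x\vee y}\gamma_i .
\]
The sequence $\{\gamma_i\}$ is stationary and integrable.

\begin{lem}\label{lem:green}
Let $m$ walkers move one after another in an environment $\tilde\w\le\w$, each using the cookies left by the earlier ones and each up to a stopping time. Let $L(y)$ be the total number of steps made from $y$. If $L(x)\le K$ almost surely, then $E_{\tilde\w}[L(y)]\le K+m\Gamma(x,y)$ for all $y$.
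\end{lem}

\begin{proof}
By monotone convergence we may assume that the total number of steps is bounded. Apply \eqref{mg} and \eqref{Cbound} with $f=h(\cdot-i)$ to each walker and add the results. This gives $|E_{\tilde\w}[L(i)]-E_{\tilde\w}[L(i+1)]|\le m\gamma_i$. Now sum over $i$.
\end{proof}

In the situation of Lemma \ref{lem:green} with $m=1$, the expected number of steps of length at least $|x-y|$ made from $y\ne x$ is therefore at most
\begin{equation}\label{J}
J_K(y,x):=\sum_{|z|\ge|x-y|}\Big(\big(K+\Gamma(x,y)\big)\mu(z)+b_y(z)\Big).
\end{equation}
Since $\sigma^2$ and $E_\eta[B_0]$ are finite,
\begin{equation}\label{Jsum}
\sum_{x\ne0}E_\eta[J_K(0,x)]=\sum_{y\ne0}E_\eta[J_K(y,0)]<\infty .
\end{equation}

\section{Stacks and a zero-one law}\label{sec:01}

Given $\w$, let $W_{x,j}$ be independent with laws $\w_{x,j}$. We keep the notation $P_\w$ and $\P_\eta$ for the enlarged laws. The sequence $\{(\w_x,W_x)\}_{x\in\Z}$ is stationary and ergodic, being a factor of the product of an ergodic and an i.i.d.\ sequence. We call $(x,j)$ an \emph{instruction} and say that it leads from $x$ to $x+W_{x,j}$. Walks from all starting points are realized together by letting the $j$-th step from $x$ use the instruction $(x,j)$. When several walkers share the stacks, $j$ counts the steps of all of them.

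A \emph{$\mu$-path} is a path with steps in $\supp\mu\setminus\{0\}$. As $\supp\mu$ generates $\Z$ and contains elements of both signs, there is $r_0$ such that any two sites of an interval $[a,b]$ are joined, in either direction, by a $\mu$-path in $[a-r_0,b+r_0]$. By Assumption \ref{A3}, almost surely every non-zero $z\in\supp\mu$ occurs infinitely often in every stack. Hence a walk that steps infinitely often from one site does so from every site.

For $u:\Z\to\Z_+\cup\{\infty\}$, the \emph{instructions of $u$} are the $(x,j)$ with $j\le u(x)$. Let $\inn_u(y)$ be the number of them that lead to $y$. A \emph{configuration} of $m$ walkers is a function $s:\Z\to\Z_+$ with sum $m$. The next lemma is the standard least action principle; see \cite{DF,BL}.

\begin{lem}\label{lem:lap}
Let $V\subset\Z$, and let walkers move in any order, making steps only from sites of $V$. They use only instructions of $u$ in each of the following cases.
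\begin{enumerate}
\item They start from a configuration $s$ with $s+\inn_u\le u$ on $V$.
\item There is one walker, it starts at $y$ and makes at most $u(y)$ steps from $y$, and $\inn_u\le u$ on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the first use of an instruction of the form $(x,u(x)+1)$. By then there have been at least $u(x)+1$ arrivals at $x$, counting the walkers that started there. So $s(x)+\inn_u(x)>u(x)$. This is impossible in the first case, and also in the second, where $x\ne y$ and so $s(x)=0$.
\end{proof}

For finite $V$, move the walkers of $s$ until all have left $V$, and let $L^s_V(x)$ be the number of steps made from $x$. By Lemma \ref{lem:lap}, $L_V^s$ does not depend on the order of the moves and increases with $V$ and $s$. Its limit $L^s$ as $V\uparrow\Z$ satisfies $s+\inn_{L^s}=L^s$ and is the least solution of $s+\inn_u\le u$. It is finite everywhere or infinite everywhere. For $s=\one_w$ we write $L^w$; this is the total local time of the walk from $w$. Put
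\[
N_m(x)=L^{m\one_x}(x),\qquad N=N_1 .
\]

That recurrence does not depend on the starting point was shown for rotor walks by Angel and Holroyd \cite{AH}, also by the abelian property. See \cite{Ch,ABO,AO} for related zero-one laws.

\begin{lem}\label{lem:01}
For each $m\ge1$, one of the following holds almost surely.
\begin{enumerate}
\item $L^s\equiv\infty$ for every configuration $s$ of $m$ walkers.
\item $L^s\le N_m<\infty$ everywhere, for every configuration $s$ of at most $m$ walkers.
\end{enumerate}
In particular $\P_\eta(\Rec)\in\{0,1\}$. This lemma does not require $\sigma^2<\infty$.
\end{lem}

\begin{proof}
Let $s=\sum_{i\le m}\one_{y_i}$ and $s'=\sum_{i\le m}\one_{w_i}$, and suppose that $u=L^s$ is finite. Delete the instructions of $u$. For $i=1,\dots,m$ in turn, run a walker from $w_i$ in the remaining stacks until it is at $y_i$, or forever if that does not happen. This walker never steps from $y_i$, so it uses finitely many instructions at each site. Let $v$ count the steps of these $m$ walkers. Counting arrivals and departures gives
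\[
s'+\inn_{u+v}-\inn_u\le v+s.
\]
As $s+\inn_u=u$, we get $s'+\inn_{u+v}\le u+v$, and so $L^{s'}\le u+v<\infty$. If $s=m\one_x$ then $v(x)=0$, whence $L^{s'}(x)\le N_m(x)$.

Thus the event that $L^s$ is finite depends on $s$ only through $m$. It is therefore shift invariant and has probability $0$ or $1$.
\end{proof}

We refer to the two cases as $N_m=\infty$ and $N_m<\infty$. For $K\geq 1$ and $r<R$, let $G_x=G_x(m,K,r,R)$ be the event that $L^s_{(x-R,x+R)}(x)\ge K$ for every configuration $s$ of $m$ walkers in $[x-r,x+r]$. It depends only on the stacks in $(x-R,x+R)$, and
\begin{equation}\label{Gprob}
N_m=\infty\quad\Longrightarrow\quad\lim_{R\to\infty}\P_\eta(G_x)=1\quad\text{for all }K,r.
\end{equation}
The next proof traces last exits, in the spirit of Wilson's cycle popping \cite{Wi}.

\begin{lem}\label{lem:cross}
Suppose that $m$ walkers start in $(-\infty,x+r]$ and are all in $[x+R,\infty)$ after finitely many steps, none of which leads from $(-\infty,x-r)$ to $(x+r,\infty)$. If $G_x$ occurs, then at least $K$ of the steps are made from $x$.
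\end{lem}

\begin{proof}
Let $s$ and $s'$ be the initial and final configurations and let $u$ count the steps, so that
\begin{equation}\label{balance}
s+\inn_u=u+s'.
\end{equation}
Suppose that $s(w)\ge1$ for some $w<x-r$. Then $u(w)\ge1$. Move one walker of $s$ from $w$ to the site to which $(w,u(w))$ leads, and decrease $u(w)$ by one. This preserves \eqref{balance}, and $s$ is still supported in $(-\infty,x+r]$. After finitely many such operations $s$ is supported in $[x-r,x+r]$. Lemma \ref{lem:lap} then gives $u(x)\ge L^s_{(x-R,x+R)}(x)\ge K$.
\end{proof}

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item If $N<\infty$, then almost surely, for every $a\in\Z$, only finitely many instructions of $N$ lead from one side of $a-\frac12$ to the other. In particular, every walk tends to $+\infty$ or to $-\infty$.
\item If $N_m<\infty$, then $n^{-2}\sum_{|y|\le n}N_m(y)\to0$ in probability.
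\end{enumerate}
\end{lem}

\begin{proof}
Run $m$ walkers from $y$ until they leave a large finite set, but stop them all just before a $(K+1)$-th step from $x$. By Lemma \ref{lem:01}, this extra rule has no effect on the event $\{N_m(x)\le K\}$.

For $m=1$ and $x=a$, it follows from \eqref{J} and \eqref{Jsum} that the number of instructions in (1) is integrable on $\{N(a)\le K\}$. Since $K$ is arbitrary, (1) follows.

For general $m$, Lemma \ref{lem:green} gives $E_\w[N_m(y);N_m(x)\le K]\le K+m\Gamma(x,y)$. Choose $O(1/\e)$ sites $x_i$ such that each $|y|\le n$ is within $\e n$ of one of them. For large $K$, the event that all $N_m(x_i)\le K$ has probability at least $1-\e$, uniformly in $n$. On this event the sum in (2) has expectation at most $(2n+1)(K+m\e nE_\eta[\gamma_0])$. Since $\e$ is arbitrary, (2) follows.
\end{proof}

\section{The drift consumed by a recurrent walk}\label{sec:rec}

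We show that a recurrent walk eats nearly all the cookies in the convex hull of its range.

\begin{lem}\label{lem:eat}
Suppose that $\P_\eta(\Rec)=1$, and let $\e>0$. There is an almost surely finite $H(\w)$ with the following property. Let $\tilde\w\le\w$ agree with $\w$ on $[0,\infty)$, let $T\ge1$ be an almost surely finite stopping time for the walk from $0$ in $\tilde\w$, and let $I$ be the smallest interval of integers containing $\{X_t:t<T\}$. Then
\[
E_{\tilde\w}\bigg|\sum_{x\ge0}D_T^x-\d\,|I\cap\Z_+|\bigg|\le\e E_{\tilde\w}|I|+H(\w).
\]
\end{lem}

\begin{proof}
Fix $A,K,r,R$ and let $G_x=G_x(1,K,r,R)$. Put $p(x)=P_{\tilde\w}(x\in I)$ and $e_x=\sum_{j>K}|d_{x,j}|+(B_x-A)^+$. For $x\ge0$ we have $\{x\in I\}=\{\tau_x<T\}$ and
\begin{equation}\label{eat1}
\big|D_T^x-\d_x\ind{x\in I}\big|\le e_x\ind{x\in I}+A\ind{x\in I,\ L_T(x)<K}.
\end{equation}
We claim that for $x\ge R$,
\begin{multline}\label{eat2}
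P_{\tilde\w}\big(x\in I,\ L_T(x)<K\big)\\
\le p(x)-p(x+R)+p(x-R)P_\w(G_x^c)+\sum_{y<x-r}p(y)J_K(y,x).
\end{multline}
The first difference accounts for the case $x+R\notin I$. If $x+R\in I$ and $L_T(x)<K$, then Lemma \ref{lem:cross} leaves two possibilities. The first is that $G_x$ fails. This is independent of $\{\tau_{x-R}<T\}$, which depends only on the stacks to the left of $x-R$. The second is that the walk jumps over $x$ from some $y<x-r$, before $T$ and before its $K$-th step from $x$. For given $y$, condition at the first visit to $y$ and apply \eqref{J}. This proves \eqref{eat2}.

Summing \eqref{eat1} over $x\ge0$ now gives
\[
E_{\tilde\w}\bigg|\sum_{x\ge0}D_T^x-\sum_{x\in I\cap\Z_+}\d_x\bigg|\le2AR+E_{\tilde\w}\bigg[\sum_{y\in I}g_y\bigg],
\]
where
\[
g_y=e_y+AP_\w(G_{y+R}^c)+A\sum_{x>y+r}J_K(y,x).
\]
The sequence $\{g_y\}$ is stationary and ergodic. By \eqref{Jsum} and \eqref{Gprob} we can choose first $A$ and $K$, then $r$, and then $R$, so that $E_\eta[g_0]<\e/2$. By the ergodic theorem there is a finite $H_0(\w)$ such that
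\[
\sum_{y\in I}g_y+\bigg|\sum_{x\in I\cap\Z_+}(\d_x-\d)\bigg|\le\e|I|+H_0(\w)
\]
for all finite intervals $I\ni0$. Take $H=H_0+2AR$.
\end{proof}

\begin{prop}\label{prop:rec}
If $\P_\eta(\Rec)=1$ then $|\d|\le1$.
\end{prop}

\begin{proof}
Let $T$ be the exit time from $(-n,n)$ and let $\xi_n=|X_T-X_{T-1}|$. Since $L_T(n)=0$, Lemma \ref{lem:green} gives $\E_\eta[T]=O(n^2)$. For every $\e>0$,
\[
\E_\eta[\xi_n]\le\e n+\sum_{|z|>\e n}|z|\big(\E_\eta[T]\mu(z)+2nE_\eta[b_0(z)]\big)=\e n+o(n).
\]
Hence $E_\w[\xi_n]/n\to0$ almost surely along a subsequence. The total length of the steps before $T$ is integrable, so optional stopping gives
\[
|E_\w[D_T]|=|E_\w[X_T]|\le n+E_\w[\xi_n].
\]
On the other hand $n-\xi_n\le|I|\le2n$. Lemma \ref{lem:eat} and its mirror image therefore give
\[
|E_\w[D_T]|\ge|\d|\big(n-E_\w[\xi_n]\big)-4\e n-O(1).
\]
Thus $|\d|\le1+4\e$.
\end{proof}

\section{The walk from $-\infty$}\label{sec:infty}

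Throughout this section we assume $\P_\eta(\T_+)>0$, so that $N<\infty$. Call a site $w$ \emph{right-going} if the walk from $w$ tends to $+\infty$. We record a path as the sequence of instructions it uses. For right-going $w$ and $n>w$, let $\Pi^w_n$ be the walk from $w$, from time $\tau_n$ onwards. For a path $\Pi$ from $-\infty$ to $+\infty$, define $\Pi_n$ in the same way.

\begin{prop}\label{prop:path}
Almost surely the stacks determine, in a way that commutes with shifts, a finite non-empty set $\mathcal C$ of paths from $-\infty$ to $+\infty$ with the following properties.
\begin{enumerate}
\item For every $\Pi\in\mathcal C$ and $x\in\Z$ there is a right-going $w<x$ with $\Pi^w_x=\Pi_x$.
\item For every right-going $w$ there are $\Pi\in\mathcal C$ and $x>w$ with $\Pi^w_x=\Pi_x$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: finitely many futures.} Fix $a$. By Lemma \ref{lem:finite}, finitely many instructions of $N$ lead from $(-\infty,a)$ to $[a,\infty)$. For a set $\mathcal A$ of these, put a walker at the endpoint of each, and move the walkers until they have left $[a,n)$. Let $\lambda_n(\mathcal A)$ be the number that end to the left of $a$. It is non-decreasing in $n$ and bounded. So we can fix $n>a$ such that $\lambda_{n'}(\mathcal A)=\lambda_n(\mathcal A)$ for all $n'\ge n$ and all $\mathcal A$.

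Let $w<a$ be right-going, and let $\mathcal A$ be the set of instructions by which its walk enters $[a,\infty)$ up to time $\tau_n$. Its successive stays in $[a,n)$ are one way of moving the walkers of $\mathcal A$. Hence $\lambda_n(\mathcal A)=|\mathcal A|-1$, and $\mathcal A$ determines both $X_{\tau_n}$ and the restriction of $L_{\tau_n}$ to $[a,\infty)$. If the walk went below $a$ after $\tau_n$, we would have $\lambda_{n'}(\mathcal A)=|\mathcal A|$ for some $n'$. So it does not, and $\mathcal A$ determines $\Pi^w_n$. Thus there are only finitely many different $\Pi_n^w$ with $w<a$.

\textbf{Step 2: coalescence.} Call right-going sites $w,w'$ equivalent if $\Pi_n^w=\Pi_n^{w'}$ for all large $n$. By Step 1, the number of classes that meet $(-\infty,a)$ is finite. It is non-decreasing in $a$ and its law does not depend on $a$, so it is constant in $a$. Hence there are finitely many classes, and each is unbounded below. By ergodicity there is at least one.

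Let $\rho(a)$ be the least $n\ge a$ such that $\Pi_n^w=\Pi_n^{w'}$ for all equivalent $w,w'<a$. It is finite by Step 1, and the law of $\rho(a)-a$ does not depend on $a$. So for each $n$ there is almost surely an $a$ with $\rho(a)\le n$. It follows that $\Pi_n^w$ is eventually constant as $w\to-\infty$ within a class. These limits are consistent in $n$, and by Lemma \ref{lem:finite} their starting points tend to $-\infty$ as $n\to-\infty$. They define one path for each class, and (1) and (2) hold by construction.
\end{proof}

Choose $\Pi$ uniformly from $\mathcal C$. The law of $(\w,W,\Pi)$ is shift invariant. By (1), $\Pi$ uses the instructions at each site $x$ in their natural order. Let $L_*(x)$ be their number and let $D_*^x=\sum_{j\le L_*(x)}d_{x,j}$. Let $Y_n$ and $\w^{(n)}$ be the position and the remaining environment when $\Pi$ first enters $[n,\infty)$, and let $\w^*$ be the environment left by the whole of $\Pi$. Since $\Pi_0$ is bounded below,
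\begin{equation}\label{agree}
\w^{(0)}\text{ agrees with }\w^*\text{ on }(-\infty,a)\text{ for some }a\le0 .
\end{equation}
Note also that if $\Pi_x^w=\Pi_x$ and $n\ge x$, then at time $\tau_n$ the walk from $w$ is at $Y_n$, and its remaining environment agrees with $\w^{(n)}$ on $[x,\infty)$.

\begin{lem}\label{lem:one}
Almost surely, $n^{-1}\sum_{0\le x<n}D_*^x\to1$.
\end{lem}

\begin{proof}
The limit exists by the ergodic theorem. By Proposition \ref{prop:path}(2), the limit
\[
Q=\lim_{n\to\infty}\frac1n\sum_{0\le x<n}D_\infty^x
\]
for the walk from $0$ exists almost surely; it is zero on $\T_-$. By stationarity and Proposition \ref{prop:path}(1), it suffices to show that $Q=\one_{\T_+}$.

Let $f_n(x)=\sum_{i=0}^{n-1}h(x-i)$. Then $\Delta f_n=\frac{\sigma^2}2(\one_0-\one_n)$, $f_n(-\infty)=0$ and $f_n(+\infty)=n$. Also $f_n/n$ is uniformly bounded and tends to zero pointwise. The increments of $f_n$ are $\kappa*\one_{[0,n)}$, which is within $o(n)$ of $\one_{[0,n)}$ in $\ell^1$. So for each $z$,
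\[
\frac1n\sum_x\big|f_n(x+z)-f_n(x)-z\one_{[0,n)}(x)\big|\to0,
\]
and the left side is at most $|z|(1+\|\kappa\|_1)$. By Assumption \ref{A3} and dominated convergence,
\begin{equation}\label{CD}
\E_\eta\bigg[\sup_t\Big|C_t(f_n)-\sum_{0\le x<n}D_t^x\Big|\bigg]=o(n).
\end{equation}

Fix $s<K$ and $A\in\sigma(\w,X_0,\dots,X_s)$. Let $T\le\infty$ be the first time at which the walk is about to make a $(K+1)$-th step from $0$ or a $(K+1)$-th step from $n$. By Lemma \ref{lem:01}, $\P_\eta(T<\infty)\le2\P_\eta(N(0)>K)$. The martingale \eqref{mg} for $f_n$, stopped at $T$, is dominated by an integrable variable. Hence
\[
\Big|\E_\eta\big[f_n(X_T)-f_n(X_s)-C_T(f_n)+C_s(f_n);A\big]\Big|\le\sigma^2K .
\]
Divide by $n$, let $n\to\infty$ and then $K\to\infty$. Using \eqref{CD} and the uniform integrability of $n^{-1}\sum_{0\le x<n}B_x$, we obtain $\P_\eta(\T_+\cap A)=\E_\eta[Q;A]$. As $s$ and $A$ are arbitrary, $Q=\one_{\T_+}$.
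\end{proof}

Let $\widehat P=P^{Y_0}_{\w^{(0)}}$ be the law of a walk started afresh at $Y_0$ in $\w^{(0)}$, with expectation $\widehat E$. The next lemma is the main tool in Section \ref{sec:proofs}.

\begin{lem}\label{lem:depth}
Almost surely, for every $n\ge1$,
\[
\widehat E\Big[\sup_{t\ge0}\,(X_{t\wedge\tau_n})^-\Big]<\infty,\qquad\text{and hence}\qquad\widehat P(\tau_n<\infty)=1 .
\]
\end{lem}

\begin{proof}
Fix $n$. For $x<i$, let $q(i,x)$ be the probability under $P^{Y_i}_{\w^{(i)}}$ of visiting $(-\infty,x)$ before $\tau_{i+n}$. We must show that $\sum_{x<0}q(0,x)<\infty$.

Fix $w<x$. For $i>x$, let $A_i\in\mathcal F_{\tau_{i+n}}$ be the event that the walk from $w$ visits $(-\infty,x)$ during $[\tau_i,\tau_{i+n})$. If $w$ is right-going then only finitely many $A_i$ occur. L\'evy's conditional Borel--Cantelli lemma, applied along each residue class modulo $n$, shows that in this case $\sum_{i>x}P_\w^w(A_i\,|\,\mathcal F_{\tau_i})<\infty$ almost surely. When $\Pi^w_x=\Pi_x$, these conditional probabilities equal $q(i,x)$. By Proposition \ref{prop:path}(1),
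\[
\sum_{i>x}q(i,x)<\infty\qquad\text{for all }x,\text{ almost surely}.
\]
Let $S_C$ be the set of $x$ for which this sum is at most $C$. By shift invariance,
\[
\E_\eta\bigg[\sum_{x<0}q(0,x)\ind{x\in S_C}\bigg]=\E_\eta\bigg[\sum_{i>0}q(i,0)\ind{0\in S_C}\bigg]\le C .
\]
By the ergodic theorem, almost surely $S_C$ has positive density in the negative integers for some integer $C$. The sequence $q(0,x)$, $x<0$, is monotone and summable over this set. By summation by parts it is summable.
\end{proof}

\section{Proofs of Theorems \ref{thm:pos} and \ref{thm:sign}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that $\P_\eta(\Rec)<1$. By Lemmas \ref{lem:01} and \ref{lem:finite}, $\P_\eta(\T_+\cup\T_-)=1$. If $\P_\eta(\T_-)>0$, the mirror image of Lemma \ref{lem:one} gives a path that consumes drift $-1$ per site, which is impossible. So $\P_\eta(\T_+)=1$, and Lemma \ref{lem:one} gives $\d\ge\E_\eta[D_*^0]=1$. Together with Proposition \ref{prop:rec}, this proves (1) and (2).

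If $P_\w$ is a point mass then the walk is not recurrent, because $\w_{0,j}$ is not a point mass for large $j$. It remains to show that if $\d=1$ and $\P_\eta(\T_+)=1$, then $P_\w$ is a point mass with positive probability.

\textbf{Step 1: $M$ converges under $\widehat P$.} We have $D_*^x\le\d_x$, and both have mean $1$, so they are equal. Thus all cookies of $\w^*$ have zero drift. By \eqref{agree}, the total drift $\Lambda$ of $\w^{(0)}$ on $(-\infty,0)$ is finite.

Atkinson's theorem \cite{At} states that the partial sums of an integrable, mean zero, stationary ergodic sequence almost surely return infinitely often to every neighborhood of $0$. So $\sum_{0\le x<n}\d_x\le n+1$ for infinitely many $n$. For such $n$ we have $D_{\tau_n}\le\Lambda+n+1$ under $\widehat P$, and therefore $M_{\tau_n}\ge-\Lambda-1$. By Lemma \ref{lem:depth}, the martingale $M_{t\wedge\tau_n}$ is bounded below by an integrable variable. Fatou's lemma gives
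\[
M_{t\wedge\tau_n}\ge\widehat E[M_{\tau_n}\,|\,\mathcal F_t]\ge-\Lambda-1 .
\]
Letting $n\to\infty$, we see that $M$ is bounded below. Hence it converges $\widehat P$-almost surely.

\textbf{Step 2: $\Pi$ uses only point masses.} Call a cookie \emph{$\e$-random} if it gives mass more than $\e$ to the steps at distance more than $\e$ from its mean. By Step 1 and the conditional Borel--Cantelli lemma, $\widehat P$-almost surely only finitely many $\e$-random cookies are used.

For $w<x<0$, consider the event that after $\tau_0$ the walk from $w$ stays in $[x,\infty)$ and uses infinitely many $\e$-random cookies. When $\Pi^w_x=\Pi_x$, its conditional probability given $\mathcal F_{\tau_0}$ equals the corresponding probability under $\widehat P$, which is zero. So almost surely it does not occur for any such pair $w,x$. Taking $x$ below the minimum of $\Pi_0$, we find that $\Pi_0$ uses finitely many $\e$-random cookies. The set of sites where $\Pi$ uses such a cookie is thus bounded above. Being stationary, it is empty. As $\e$ is arbitrary, every cookie used by $\Pi$ is a point mass.

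\textbf{Step 3: a deterministic walk.} Choose $w<0$ with $\Pi_0^w=\Pi_0$. Then $u=L^w$ equals $L_*$ on $[0,\infty)$, has finite sum on $(-\infty,0)$, and satisfies $\one_w+\inn_u=u$. Apply the operation from the proof of Lemma \ref{lem:cross} until the walker is at a site $y\ge0$. This gives $u'\le u$ with $\one_y+\inn_{u'}=u'$, so $N(y)\le u'(y)\le L_*(y)$. Since $\inn_{L_*}=L_*$, Lemma \ref{lem:lap}(2) shows that the walk from $y$ uses only instructions used by $\Pi$. By Step 2, $P_\w^y$ is a point mass. The claim follows by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
By Lemmas \ref{lem:01} and \ref{lem:finite}, Proposition \ref{prop:rec} and reflection, it suffices to prove that under Assumptions \ref{A1}--\ref{A4},
\begin{equation}\label{goal}
\d<1\quad\Longrightarrow\quad\P_\eta(\T_+)=0 .
\end{equation}
Suppose that this fails for some $\mu$. Choose a counterexample $\eta$ for which $E_\eta[B_0]$ exceeds its infimum over all counterexamples with this $\mu$ by less than $1$. Construct $\Pi$, and pass to an ergodic component of the law of $(\w,W,\Pi)$ in which $\w$ has law $\eta$ and the almost sure statements \eqref{agree}, Lemma \ref{lem:one} and Lemma \ref{lem:depth} hold.

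In this component $D_*^0$ has mean $1$. So the law of $\w^*$ satisfies Assumptions \ref{A1}--\ref{A4} and has expected total drift $\d-1<0$. Since $B_0(\w^*)\le B_0(\w)-D_*^0$, it is not a counterexample to \eqref{goal}. Hence the walk in $\w^*$ is either almost surely recurrent or almost surely transient to the left. Fix a typical realization of $(\w,W,\Pi)$ and take $a$ as in \eqref{agree}. In both cases we contradict Lemma \ref{lem:depth}.

\textbf{Case I: the walk in $\w^*$ is recurrent.} Let $H$ be given by the mirror image of Lemma \ref{lem:eat} for the law of $\w^*$, with $\e=\min\{1/2,1-\d\}$. By stationarity there is $C$ such that
\[
H(\theta^y\w^*)+\sum_{y<x\le y+r_0}B_x\le C
\]
for infinitely many $y<0$. Fix such a $y$ with $a-y>2(C+1)+r_0$.

For any $K$ there is a $\mu$-path from $Y_0$ to $y$ that stays in $(y,\infty)$ until its last step and steps at least $K$ times from each site of $(y+r_0,a)$. Indeed, the sites of $(y+r_0,\infty)$ are joined by $\mu$-paths in $(y,\infty)$, and from a suitable one of them we reach $y$ by repeating one negative step. Take $K$ so large that the cookies left in $(y+r_0,a)$ have total absolute drift at most $1$. By Assumption \ref{A4}, the walk follows this path with positive $\widehat P$-probability.

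Let $\tilde\w$ be the environment left by this path. Consider the walk from $y$ in $\tilde\w$ up to time $T=\tau_a$, and define $I$ as in Lemma \ref{lem:eat}. Lemma \ref{lem:depth}, with $n$ larger than the maximum of the path, shows that $T<\infty$ and $E_{\tilde\w}^y|I|<\infty$. This walk uses only the stacks in $(-\infty,a)$. There $\tilde\w\le\w^*$, with equality on $(-\infty,y]$. So the mirror image of Lemma \ref{lem:eat} gives
\begin{align*}
E_{\tilde\w}^y[D_T]&\le(\d-1)E^y_{\tilde\w}\big|I\cap(-\infty,y]\big|+\e E^y_{\tilde\w}|I|+C+1\\
&\le\tfrac12(a-y)+C+1<a-y .
\end{align*}
On the other hand, $E^y_{\tilde\w}[X_{t\wedge T}]=y+E^y_{\tilde\w}[D_{t\wedge T}]$. Here $X_{t\wedge T}\ge y-|I|$, and $|D_{t\wedge T}|\le\sum_{x\in I}B_x$ is at most a constant times $|I|$. Fatou's lemma and dominated convergence give $a\le y+E^y_{\tilde\w}[D_T]$, a contradiction.

\textbf{Case II: the walk in $\w^*$ is transient to the left.} Realize $\widehat P$ by new stacks. On $(-\infty,a)$ they are distributed as stacks for $\w^*$. Walks in $\w^*$ are bounded above, so by the ergodic theorem there is almost surely a site $y<a-r_0$ whose walk never leaves $(-\infty,a)$. This walk visits $y$ finitely often. Condition on the stacks in $(-\infty,a)$.

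Release walkers at $a-1$ one after another, stopping each when it enters $[a,\infty)$. Suppose that all of them are stopped, and let $u_k$ count the steps of the first $k$. Then $u_k$ has finite sum and $\inn_{u_k}\le u_k$ on $(-\infty,a)$. Since $u_k(a-1)\to\infty$ and there is a $\mu$-path from $a-1$ to $y$ in $(-\infty,a)$, also $u_k(y)\to\infty$. By Lemma \ref{lem:lap}(2), for large $k$ the walk from $y$ uses only the finitely many instructions of $u_k$. This is absurd, so some walker, say the $k$-th, is never stopped.

From every site of $[a,\infty)$ there is a $\mu$-path to $a-1$ that stays in $[a,\infty)$ until its last step. By Assumption \ref{A4}, with positive conditional probability the walk from $Y_0$ enters $(-\infty,a)$ at least $k$ times, the first $k$ times at $a-1$. It then stays in $(-\infty,a)$ forever. Hence $\widehat P(\sup_tX_t<\infty)>0$, contradicting Lemma \ref{lem:depth}.
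\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We add longer and longer jumps to $\mu$, together with sparse intervals without cookies. Such intervals were used in \cite{MPV} to produce walks with zero speed. Here they delay the walk until a long jump takes it back across the origin.

We may assume that $(\d',\d'')\subset(m,m+1)$ for an integer $m\ge1$. Let $\mu_0$ be uniform on $\{-1,1\}$, and fix a finitely supported law $\nu$ with $\nu(\pm1)>0$ and mean $\bar\nu\in(\d',\d'')$. A \emph{model} $(\mu,\lambda,S)$ consists of a number $\lambda\in(0,1]$, a symmetric law $\mu\ge\lambda\mu_0$ with finite first moment, and a stationary ergodic random set $S\subset\Z$. Its environment is
\[
\w_{x,1}=\mu+\lambda\ind{x\in S}(\nu-\mu_0),\qquad\w_{x,j}=\mu\quad(j\ge2).
\]
It has non-negative drifts, satisfies Assumptions \ref{A1}, \ref{A3} and \ref{A4}, and has $\d=\lambda\bar\nu P(0\in S)$. Call the model \emph{admissible} if $\mu$ has finite support and $\d\in(m,m+1)$.

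In an admissible model the steps are bounded by some $r$, their variances are bounded below, and the increments of $X$ are at least those of $M$. We use two standard consequences. First, the oscillation of $M$ over $t$ steps is $O(\sqrt t)$ in probability. Second, the time that $M$ needs to rise by $v$ is $O(v^2)$ in probability.

\begin{lem}\label{lem:mob}
In an admissible model, $N_m<\infty$ and $N_{m+1}=\infty$.
\end{lem}

\begin{proof}
Suppose that $N_m=\infty$, and run $m$ walkers from $0$ until they reach $[n,\infty)$. By optional stopping and monotone convergence, they consume expected drift at most $m(n+r)$. By Lemma \ref{lem:cross}, they eat the first cookie at every $x\in[0,n-R]$ for which $G_x(m,1,r,R)$ occurs. So $(n-R)\E_\eta[\d_0;G_0]\le m(n+r)$. Letting $n\to\infty$ and then $R\to\infty$ gives $\d\le m$, a contradiction.

Suppose that $N_{m+1}<\infty$, and run $m+1$ walkers from $0$ until they leave $(-n,n)$. By Lemma \ref{lem:finite}(2) they make $o(n^2)$ steps in probability, so their martingales stay within $o(n)$ of zero. With probability tending to one, each walker thus stays above $-o(n)$, exits on the right and consumes drift $n-o(n)$. The ergodic theorem gives $\d\ge m+1$, a contradiction.
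\end{proof}

Given $p,\rho\in(0,1)$ and an integer $\ell$, we modify a model as follows. Let $U$ be the uniform law on $\{-4\ell,\dots,4\ell\}$, and let $V$ be uniform on $\{0,\dots,\ell-1\}$ and independent of $S$. Call the intervals $V+i\ell+[0,\rho\ell)$, $i\in\Z$, \emph{traps}. Replace $\mu$ by $(1-p)\mu+pU$, replace $\lambda$ by $(1-p)\lambda$, and remove the traps from $S$. Each step of the new walk is then, independently with probability $p$, a \emph{long jump} with law $U$. The other steps are made as in the old model, except that there is no excitation in the traps.

\begin{lem}\label{lem:step}
Let $c=130^{-m}/8$. For every admissible model and every $\rho\in(0,1/10)$ there is $A$ with the following property. For $p=A/\ell^2$ and all large $\ell$, the modified walk visits $0$ after its first long jump with probability at least $c$.
\end{lem}

\begin{proof}
Take stacks $W$ for the old model. Outside the traps, let the $j$-th step of the modified walk from $x$ be $W_{x,j}$, unless it is a long jump. The long jumps cut the walk into \emph{pieces} $0,1,2,\dots$, whose durations are geometric with mean at most $\ell^2/A$.

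\textbf{Step 1: repeated jumps to the left of the origin.} Put $\e=\min\{\rho/2,1/(20m)\}$, and let $\mathcal E$ be the event that
\begin{enumerate}
\item[(a)] no trap meets $[-\ell/4,\ell/4]$;
\item[(b)] the first $m$ long jumps land in $[-\ell/8,-\ell/16]$;
\item[(c)] within each of the pieces $0,\dots,m$, the oscillation of $M$ is less than $\e\ell$.
\end{enumerate}
For large $\ell$, (a) has probability at least $1/3$. By Doob's inequality, (c) fails with probability at most $4(m+1)r^2/(A\e^2)$.

A piece satisfying (c) never falls $\e\ell$ below one of its earlier positions. It also cannot cross a trap, where the increments of $X$ and $M$ agree. So if it starts in $[-\ell/8,0]$, it stays in $[-\ell/4,2\ell]$. From there, the next long jump lands as required in (b) with probability at least $1/130$. We can therefore fix $A$ so that $P(\mathcal E)\ge2c$ for all large $\ell$.

By Lemma \ref{lem:mob} and \eqref{Gprob}, we can fix $K$ and $R$ so that, for the old stacks,
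\begin{equation}\label{KR}
P\big(N(0)\ge K\big)+P\big(G_0(m+1,K,r,R)^c\big)\le c/2 .
\end{equation}

\textbf{Step 2: the pieces $0,\dots,m$ all pass the origin.} By Lemmas \ref{lem:mob} and \ref{lem:finite}(2), there are integers $t=o(\ell^2)$ such that $\sum_{|x|\le\ell}N_m(x)<t$ with probability tending to one. Choose integers $v$ with $\sqrt t=o(v)$ and $v=o(\ell)$. With probability tending to one, each of the pieces $0,\dots,m$ lasts more than $t$ steps, and the oscillation of $M$ over its first $t$ steps is less than $v$. We work on the intersection of these events with $\mathcal E$. By Lemma \ref{lem:01},
\begin{equation}\label{fast}
\text{any $m$ walkers in the old stacks make fewer than $t$ steps from $[-\ell,\ell]$.}
\end{equation}

For $0\le i<m$, stop piece $i$ when it reaches $[a_i,\infty)$, where $a_i=\ell/4-2i\e\ell$. By (c), the rest of that piece, including the site of the following long jump, lies to the right of $a_i-\e\ell$. This exceeds both $\ell/8$ and all later $a_j$. By induction on $i$, the stopped pieces are therefore walkers run one after another in the old stacks, and by \eqref{fast} each reaches its level within $t$ steps.

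It follows that piece $0$ stays above $-v$. Likewise, for $1\le i<m$, piece $i$ stays above $-(2i+1)v$ once it has reached $[-2iv,\infty)$. Now discard piece $0$, and for $1\le i\le m$ stop piece $i$ when it reaches $[-2iv,\infty)$. The discarded parts of earlier pieces do not touch the stacks used by a later stopped piece. So these are again $m$ walkers in the old stacks. By \eqref{fast}, piece $m$ reaches $[-2mv,\infty)$. The further time it needs to reach $[R,\infty)$ is $O(v^2)=o(1/p)$ in probability. Outside an event of probability $o(1)$, it therefore gets there before the next long jump.

\textbf{Step 3: a return to the origin.} The pieces $i<m$ stopped on reaching $[a_i,\infty)$, followed by piece $m$ stopped on reaching $[R,\infty)$, are $m+1$ walkers in the old stacks. They start in $(-\infty,0]$ and end in $[R,\infty)$. If $G_0(m+1,K,r,R)$ occurs, Lemma \ref{lem:cross} shows that they make at least $K$ steps from $0$. Piece $0$ makes at most $N(0)$ of them. By \eqref{KR}, a later piece visits $0$ with probability at least $2c-c/2-o(1)$.
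\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Increasing $F$ if necessary, we may assume that it is non-decreasing and that $F(n)\ge n$. Start from the model $(\mu_0,1,\Z)$, and apply Lemma \ref{lem:step} repeatedly to obtain models $(\mu_k,\lambda_k,S_k)$. At stage $k$ we first choose $\rho_k$, which determines $A_k$, and then a prime $\ell_k>\ell_{k-1}$. Each $S_k$, and also $S=\bigcap_kS_k$, is a factor of the rotation by $1$ on $\prod_k\Z/\ell_k\Z$. This rotation is ergodic because the primes are distinct.

Since $F(n)=o(n^2)$, the numbers $\rho_k$, $1/\ell_k$ and $p_kF(4\ell_k)=A_kF(4\ell_k)/\ell_k^2$ can all be made as small as we like. We require that
\[
p_kF(4\ell_k)\le2^{-k},\qquad kp_k\le c/2,
\]
and that the values of $\d$ stay in a compact subinterval of $(\d',\d'')$. By Lemma \ref{lem:step}, the walk of model $k$ visits $0$ after time $k$ with probability at least $c/2$. Choose $t_k$ so that it visits $0$ during $[k,t_k]$ with probability at least $c/3$.

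For $j>k$, the probability that a long jump of stage $j$ replaces one of the first $t_k$ steps is at most $t_kp_j$. The probability that a trap of stage $j$ meets the bounded set that model $k$ can reach in $t_k$ steps is at most $\rho_j+O_k(1/\ell_j)$. We choose the later parameters so that the sum of these probabilities over $j>k$ is at most $c/6$. This imposes finitely many conditions at each stage.

The laws $\mu_k$ converge in total variation to a symmetric law $\mu$ with $\sum_zF(|z|)\mu(z)\le F(1)+1$. The model $(\mu,\lim_k\lambda_k,S)$ has $\d\in(\d',\d'')$. For every $k$, its walk visits $0$ during $[k,t_k]$ with probability at least $c/6$. So it visits $0$ infinitely often with positive probability, and Lemma \ref{lem:01} gives $\P_\eta(\Rec)=1$.
\end{proof}

\end{document}
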